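\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\conn}{\leftrightarrow}

\begin{document}
\sloppy
\title[Circuits in random subgraphs]
{A short proof that a random subgraph contains a circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson proved that if each edge of a large graph of average degree at least $\mu>2$ is kept independently with probability $p\ge\tfrac{1}{\mu-1}+\eps$, then some circuit is likely to survive. We give a short, elementary proof that relies on no earlier result. It also shows that, for a graph on $n$ vertices, the probability of failure is at most $\exp(-(\eps/10)^4n)$.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of a theorem of Nelson [\ref{nelson}]:

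\begin{theorem}\label{main}
Given $\eps>0$ and $\mu>2$, there is an integer $N$ with the following property. Let $G$ be a graph with at least $N$ vertices and average degree at least $\mu$, and keep each edge of $G$ independently with probability $p\ge\tfrac{1}{\mu-1}+\eps$. Then, with probability at least $1-\eps$, the resulting subgraph contains a circuit.
\end{theorem}

The regular case is due to Alon and Bachmat [\ref{ab}], whose constructions also show that $\tfrac{1}{\mu-1}$ is best possible when $\mu$ is an integer. Nelson's proof, which is adapted from his work with van Zwam [\ref{nvz}], is the only earlier proof of the general case that we know. It takes a Perron--Frobenius eigenvector of the non-backtracking matrix, and bounds its eigenvalue by a theorem of Alon, Hoory and Linial [\ref{ahl}]. A second moment argument on the covering tree, after Lyons [\ref{lyons}], and a second round of random edges then give a circuit with constant probability. Finally, a reduction to large girth and the threshold theorem of Margulis [\ref{margulis}] raise this probability to $1-\eps$.

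The proof below needs none of these steps. We add a root vertex, pass to an extremal subgraph, and condition on the absence of circuits. We then count edges, using the fact that a vertex of a forest has at most one path to the root. The result, Theorem~\ref{maintech}, is an exponential bound, and it shows that $N=\lceil(10/\eps)^4\ln(1/\eps)\rceil$ works for every $\mu$.

The setting of the proof is borrowed from statistical physics. A random subgraph conditioned to be a forest is known there as the \emph{arboreal gas}, and our root is a \emph{ghost vertex}, as used for percolation by Aizenman and Barsky [\ref{aizenman}] and for the arboreal gas by Bauerschmidt, Crawford and Helmuth [\ref{bch}]. Passing to a subgraph that maximizes a penalized quantity is a standard device of extremal graph theory.

There is recent related work on graphs of average degree $d$ with $p\ge(1+\eps)/d$. Christoph, Morawski and Wigderson [\ref{cmw}] find a component of order $\Omega(d)$, again using an eigenvector. Building on this, Hou and Yin [\ref{hy}] find a circuit of length $\Omega(d)$ with exponentially small probability of failure. They need $d$ to be large in terms of $\eps$, so their theorem does not contain Theorem~\ref{main}.

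\section{Preliminaries}

Graphs are finite and simple, and a \emph{forest} is a set of edges containing no circuit. A set of edges \emph{joins} $u$ to $v$ if it contains a path from $u$ to $v$. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A+e$ and $A-e$.

\subsection*{Random forests}
Suppose that each edge $e$ of a graph is assigned a probability $p_e\in(0,1)$. For a set $A$ of edges, form a random subset of $A$ by keeping each $e\in A$ independently with probability $p_e$. Let $f(A)>0$ be the probability that this subset is a forest, and let $\prob_A$ be its distribution conditional on being a forest. We call the random forest $F$, and write $u\conn v$ for the event that $F$ joins $u$ to $v$. We use three observations about an edge $e=uv$.

\begin{enumerate}[(F1)]
\item \emph{If $e\notin A$, then $f(A+e)=f(A)\bigl(1-p_e\prob_A(u\conn v)\bigr)$.}

Indeed, a forest in $A$ acquires a circuit exactly when it joins $u$ to $v$ and $e$ is kept.

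\item \emph{If $e\in A$ then, under $\prob_A$ and given any value of $F-e$ that does not join $u$ to $v$, the edge $e$ lies in $F$ with probability $p_e$.}

Indeed, if this value is $F'$, then $F'+e$ and $F'$ are both forests, and their probabilities are in the ratio $p_e:(1-p_e)$.

\item \emph{If $e\in A$, then $\prob_A(F-e\text{ joins $u$ to $v$})\le\prob_{A-e}(u\conn v)$.}

Indeed, the event on the left forces $e\notin F$, and conditioning $\prob_A$ on $e\notin F$ gives $\prob_{A-e}$.
\end{enumerate}

\section{Cones}\label{cones}

Let $G=(V,E)$ be a graph on $n$ vertices, and let $p,\alpha\in(0,1)$. The \emph{cone} over $G$ is obtained by adding a new vertex $r$, the \emph{root}, together with the edges of $S=\{ur:u\in V\}$. We set $p_e=p$ for $e\in E$, and $p_e=\alpha^2$ for $e\in S$.

The next lemma concerns a subgraph of the cone in which a vertex is much more likely to reach the root than an edge of $G$ is to close a circuit. It says that the part of such a subgraph lying in $G$ has average degree at most about $1+\tfrac1p$. This is where the threshold $\tfrac{1}{\mu-1}$ comes from.

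\begin{lemma}\label{sparse}
Suppose that $A\subseteq E\cup S$ satisfies
\begin{enumerate}[(i)]
\item $\prob_A(u\conn r)\ge\alpha^2$ for all $u\in V$, and
\item $\prob_{A-uv}(u\conn v)\le\alpha^3$ for all $uv\in A\cap E$.
\end{enumerate}
Then $2p\,|A\cap E|\le\dfrac{1+p}{1-\alpha}\,n$.
\end{lemma}

\begin{proof}
We work under $\prob_A$. Let $\theta_u=\prob_A(u\conn r)$. For each ordered pair $(u,v)$ with $uv\in A\cap E$, let $x_{uv}$ be the probability that $F$ contains a path from $u$ to $r$ whose first edge is $uv$. A forest contains at most one path from $u$ to $r$, so
\begin{equation}\label{vertex}
\sum_{v\,:\,uv\in A\cap E}\frac{x_{uv}}{\theta_u}\le1\qquad\text{for all }u\in V.
\end{equation}

Fix $e=uv\in A\cap E$, and write $x=x_{uv}$ and $y=x_{vu}$. A path from $u$ that does not begin with $e$ avoids $e$. Hence, if $u\conn r$, then one of the following three events occurs.
\begin{itemize}
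\item The path from $u$ to $r$ begins with $e$. This has probability $x$.
\item $F-e$ joins $u$, but not $v$, to $r$. There is a path in $F$ from $v$ to $r$ beginning with $e$ exactly when this event occurs and $e\in F$. By (F2), this event therefore has probability $y/p$.
\item $F-e$ joins both $u$ and $v$ to $r$, and so joins $u$ to $v$. By (F3), (ii) and (i), this has probability at most $\alpha^3\le\alpha\theta_u$.
\end{itemize}
Thus $0<(1-\alpha)p\,\theta_u\le px+y$, and by symmetry $0<(1-\alpha)p\,\theta_v\le py+x$. It follows that
\begin{equation}\label{edge}
\frac{x_{uv}}{\theta_u}+\frac{x_{vu}}{\theta_v}
\ge(1-\alpha)p\left(\frac{x}{px+y}+\frac{y}{py+x}\right)
\ge\frac{2(1-\alpha)p}{1+p},
\end{equation}
where the last step holds because
\[
\frac{x}{px+y}+\frac{y}{py+x}-\frac{2}{1+p}
=\frac{(1-p)(x-y)^2}{(1+p)(px+y)(py+x)}\ge0.
\]
Now sum (\ref{edge}) over the edges of $A\cap E$. By (\ref{vertex}), the left-hand sides total at most $n$, which proves the lemma.
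\end{proof}

\section{Circuits}

We now prove Theorem~\ref{main} in a quantitative form. In that theorem we have $\eps<p\le1$ and $p(\mu-1)\ge1+\eps(\mu-1)\ge1+\eps$, so it follows from the statement below with $N=\lceil(10/\eps)^4\ln(1/\eps)\rceil$.

\begin{theorem}\label{maintech}
Let $\eps\in(0,1)$, $\mu>2$ and $p\in(0,1]$ satisfy $p(\mu-1)\ge1+\eps$. Let $G=(V,E)$ be a graph on $n$ vertices with average degree at least $\mu$, and keep each edge independently with probability $p$. The probability that the kept edges contain no circuit is at most $\exp(-(\eps/10)^4n)$.
\end{theorem}

\begin{proof}
Since $|E|>n$, the graph $G$ has a circuit, so we may assume that $p<1$. Let $\alpha=\eps/10$, and form the cone over $G$ as in Section~\ref{cones}. Our task is to show that $f(E)\le\exp(-\alpha^4n)$.

Let $t_e=\alpha^3$ for $e\in E$, and $t_e=\alpha^2$ for $e\in S$. Choose $A\subseteq E\cup S$ to maximize
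\[
\Phi(A)=\frac{f(A)}{\prod_{e\in A}(1-p_et_e)}.
\]

\begin{claim}
The set $A$ satisfies the hypotheses of Lemma~\ref{sparse}.
\end{claim}
\begin{proof}[Proof of claim]
If $e=uv\in A\cap E$, then (F1) gives
\[
1\le\frac{\Phi(A)}{\Phi(A-e)}=\frac{1-p_e\prob_{A-e}(u\conn v)}{1-p_e\alpha^3},
\]
which is (ii). For (i), let $u\in V$ and $e=ur$. If $e\notin A$, then (F1) gives
\[
1\ge\frac{\Phi(A+e)}{\Phi(A)}=\frac{1-p_e\prob_A(u\conn r)}{1-p_e\alpha^2},
\]
so $\prob_A(u\conn r)\ge\alpha^2$. If $e\in A$, condition on $F-e$. Either it already joins $u$ to $r$ or, by (F2), the edge $e$ lies in $F$ with probability $\alpha^2$. So again $\prob_A(u\conn r)\ge\alpha^2$.
\end{proof}

Recall that $(1-z)^{-1}\le1+2z\le\exp(2z)$ for $0\le z\le\tfrac12$. By Lemma~\ref{sparse},
\[
2p\,|A\cap E|\le(1+p)(1+2\alpha)n\le(1+p+4\alpha)n.
\]
On the other hand, $2p|E|\ge p\mu n\ge(1+p+10\alpha)n$. Subtracting, we get $p\,|E\setminus A|\ge3\alpha n$. Finally, $\Phi(E)\le\Phi(A)$ and $f(A)\le1$, so
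\[
f(E)\le\frac{(1-p\alpha^3)^{|E\setminus A|}}{(1-\alpha^4)^{|A\cap S|}}
\le\exp(-3\alpha^4n+2\alpha^4n)=\exp(-\alpha^4n).\qedhere
\]
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{aizenman}
M. Aizenman and D. J. Barsky,
Sharpness of the phase transition in percolation models,
Comm. Math. Phys. 108 (1987), 489--526.

\item\label{ab}
N. Alon and E. Bachmat,
Regular graphs whose subgraphs tend to be acyclic,
Random Structures Algorithms 29 (2006), 324--337.

\item\label{ahl}
N. Alon, S. Hoory and N. Linial,
The Moore bound for irregular graphs,
Graphs Combin. 18 (2002), 53--57.

\item\label{bch}
R. Bauerschmidt, N. Crawford and T. Helmuth,
Percolation transition for random forests in $d\ge3$,
arXiv:2107.01878.

\item\label{cmw}
M. Christoph, P. Morawski and Y. Wigderson,
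The critical probability for percolation on finite graphs,
arXiv:2608.19145.

\item\label{hy}
X. Hou and Z. Yin,
Long cycles in random subgraphs under an average degree condition,
arXiv:2612.14648.

\item\label{lyons}
R. Lyons,
Random walks and percolation on trees,
Ann. Probab. 18 (1990), 931--958.

\item\label{margulis}
G. Margulis,
Probabilistic characteristics of graphs with large connectivity,
Problemy Peredachi Informatsii 10 (1974), 101--108.

\item\label{nelson}
P. Nelson,
On the probability that a random subgraph contains a circuit,
arXiv:1502.05009.

\item\label{nvz}
P. Nelson and S. H. M. van Zwam,
The maximum-likelihood decoding threshold for cycle codes of graphs,
arXiv:1504.05225.

\end{list}

\end{document}
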